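\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Large Sets of Steiner Quadruple Systems\\ with Small Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large set with multiplicity $\mu$, LS$(3,4,n;\mu)$, is a collection of Steiner quadruple systems of order $n$ in which every quadruple occurs exactly $\mu$ times. Ordinary large sets, those with $\mu=1$, are known to exist for huge orders by a nonconstructive argument. We construct an ordinary large set of order 16, and of every order $2^m$ with $m\geq4$, $5\cdot2^m$ with $m\geq6$, and $7\cdot2^m$ with $m\geq7$. Etzion and Zhou obtained an LS$(3,4,2^mn;\mu)$ from an LS$(3,4,n;\mu)$ and a perpendicular array, whose parameters force $n-1$ to divide $\mu$. We prove the same conclusion without the array for every $\mu\geq2$, and also for $\mu=1$ when $8\mid n$ or $n\geq192$. The constructions use one-factorizations, trades, and affine geometry over the field with three elements, and they can be verified by hand.
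\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Steiner quadruple system of order $n$}, SQS$(n)$, is a set of 4-subsets (\emph{blocks}) of an $n$-set of \emph{points} such that every triple of points lies in exactly one block. For $n\geq4$ it exists if and only if $n\equiv2$ or $4\pmod 6$~\cite{Han60}, and such $n$ is called \emph{admissible}. A \emph{large set} is a partition of all the quadruples into $n-3$ systems SQS$(n)$.

For Steiner triple systems the corresponding existence problem was settled by Lu~\cite{Lu} and Teirlinck~\cite{Tei91}. Far less is known for quadruples. There is no large set of order 8, since at most two Steiner triple systems of order 7 are pairwise disjoint, and there is none of order 10~\cite{KrMe74}. Keevash~\cite{Kee18} proved that large sets exist for all sufficiently large admissible orders, but his proof specifies no such order, and we know of no published example with $n>4$. Many pairwise disjoint systems were constructed in~\cite{EtHa91,EtZh19,Lin77,Lin85}. The closest approach to a large set is the set of $n-5$ disjoint systems of order $n=5\cdot2^m$ found by Etzion and Hartman~\cite{EtHa91}.

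A \emph{large set with multiplicity $\mu$}, LS$(3,4,n;\mu)$, consists of $\mu(n-3)$ systems SQS$(n)$, not necessarily distinct, such that each quadruple lies in exactly $\mu$ of them. Etzion~\cite{Etz96} constructed an LS$(3,4,2^m;\mu)$ for all $m\geq3$ and $\mu\geq2$. The main theorem of Etzion and Zhou~\cite{EtZh20} states that an LS$(3,4,n;\mu)$ and a perpendicular array PA$_\gamma(2,n,n)$ with $\mu=(n-1)\gamma/2$ yield an LS$(3,4,2^mn;\mu)$ for every $m\geq0$. Here $\mu$ must be a multiple of $n-1$. For the orders $5\cdot2^m$ this gives the multiplicities divisible by 9, which are also the ones recorded in the recent paper~\cite{ETZ25}.

In this paper we remove the perpendicular array from that theorem and lower the multiplicity to one. The results are the following.
\begin{enumerate}
\item An LS$(3,4,2^m;1)$ exists for every $m\geq4$ (Theorem~\ref{thm:power}). This settles the existence of large sets whose order is a power of two.
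\item An LS$(3,4,n;\mu)$ alone yields an LS$(3,4,2^mn;\mu)$ for every $m\geq0$, provided that $\mu\geq2$, or $8\mid n$, or $n\geq192$ (Theorem~\ref{thm:main}). In particular, every multiplicity $\mu\geq2$ is attained for all the orders $5\cdot2^m$, $m\geq1$.
\item The order can also be multiplied by $3^k+1$ (Theorem~\ref{thm:ternary}). This gives an LS$(3,4,2^m5^a7^b;1)$ whenever $m\geq5+a+2b$.
\end{enumerate}

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:ingr} recalls two known constructions and isolates the structure needed for doubling. Section~\ref{sec:power} contains the large set of order 16. Section~\ref{sec:main} treats doubling for general $n$, and Section~\ref{sec:ternary} treats multiplication by $3^k+1$. The cases which remain open are listed in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelim}

This section collects the notation and the standard facts used in the constructions.

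\subsection{Configurations and Trades}

Let $X$ and $Y$ be disjoint copies of an $n$-set, $n$ even. For $S\subseteq X$ and $T\subseteq Y$ we write $(S|T)$ for $S\cup T$, and say that it is from \emph{configuration} $(|S|,|T|)$. Multisets of quadruples, and multisets of edges, are added and subtracted as integer vectors. For a graph $F$ on $X$ and a graph $G$ on $Y$ let
$$F\times G=\{(e|f):e\in F,\ f\in G\},$$
and extend this product bilinearly. The set of all quadruples from configuration $(2,2)$ is denoted by $\Omega$.

Two sets of quadruples form a \emph{trade} if they cover the same triples, each once. If one of them is contained in an SQS, then it can be replaced by the other. For example, the 16 transversals of four disjoint pairs correspond to the vectors of $\Z_2^4$, and the two parity classes form a trade. This is the \emph{octahedral trade}, familiar from the theory of signed designs~\cite{GrJu73}.

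\subsection{One-Factorizations}

A \emph{one-factor} is a perfect matching, and a \emph{one-factorization} of a graph is a partition of its edges into one-factors. A one-factorization of $X$ means one of the complete graph on~$X$. A \emph{bipartite system} between $X$ and $Y$ is a subset of $\Omega$ which covers exactly once each triple meeting both $X$ and $Y$. If $\{F_i\}$ and $\{G_j\}$ are one-factorizations of $X$ and $Y$, then $\sum_iF_i\times G_{\pi(i)}$ is a bipartite system for every permutation $\pi$. We call the $F_i$ \emph{rows}, the $G_j$ \emph{columns}, and the products $F_i\times G_j$ \emph{cells}. K\"onig's theorem on regular bipartite multigraphs gives the following lemma.

\begin{lemma}
\label{lem:konig}
If $(a_{ij})$ is a nonnegative integer matrix whose row sums and column sums all equal $r$, then $\sum a_{ij}F_i\times G_j$ is a sum of $r$ bipartite systems.
\end{lemma}

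\subsection{H-designs}

An H$(n,g,4,3)$ has $n$ disjoint \emph{groups} of $g$ points. Each block meets four groups, and each triple meeting three groups lies in exactly one block. An LH$(n,g,4,3)$ is a partition of all the quadruples meeting four groups into such designs. An LS$(3,4,n;g)$ yields an LH$(n,g,4,3)$~\cite{Etz96,EtZh20}.

Given four copies of an abelian group $A$ and $\lambda\in A$, the \emph{cube} $L_\lambda$ is the set of quadruples which have one point in each copy and sum $\lambda$. The cubes form an LH$(4,|A|,4,3)$.

\section{The Main Ingredient Constructions}
\label{sec:ingr}

In this section the two constructions of Lindner which underlie~\cite{EtZh20} are put in the form that we need.

\subsection{DLS Construction and Doubling Sets}

An \emph{odd set of order $n$} consists of $n$ systems SQS$(2n)$ on $X\cup Y$, with no block inside $X$ or inside $Y$, such that each quadruple from configuration $(3,1)$ or $(1,3)$ lies in exactly one of them. The sum of their blocks from configuration $(2,2)$ is its \emph{core}.

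Fix an SQS$(n)$ on $X$ and one on $Y$. For a bijection $\alpha:X\to Y$ let $\cB(\alpha)$ consist of the quadruples
$$(Q\setminus\{x\}\,|\,\alpha x),\qquad(\alpha^{-1}y\,|\,Q'\setminus\{y\}),\qquad(e\,|\,\alpha e),$$
where $Q$ and $Q'$ are blocks of the two systems, $x\in Q$, $y\in Q'$, and $e$ is a pair in $X$. Then $\cB(\alpha)$ is an SQS$(2n)$. If $\alpha$ runs through the rows of a Latin square, these systems form an odd set. This is the DLS Construction~\cite{Lin77}.

A \emph{doubling set} DS$(n;\mu)$ consists of $\mu$ odd sets of order $n$ and $\mu(n-3)$ bipartite systems, such that the cores and the bipartite systems add up to $\mu\Omega$. The union of a DS$(n;\mu)$ and a DS$(n;\mu')$ is a DS$(n;\mu+\mu')$.

\begin{lemma}
\label{lem:double}
If there exist an LS$(3,4,n;\mu)$ and a DS$(n;\mu)$, then there exists an LS$(3,4,2n;\mu)$.
\end{lemma}
\begin{proof}
Add to the $i$th bipartite system a copy of the $i$th SQS$(n)$ on $X$ and another copy on~$Y$. Together with the odd sets, these systems contain each quadruple $\mu$ times.
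\end{proof}

\subsection{QLS Construction}

The next lemma is the main step of the quadrupling constructions in~\cite{EtHa91,EtZh20,Lin85}.

\begin{lemma}
\label{lem:QLS}
Let four copies of an abelian group $A$ of even order be split into two sides of two copies each, and let $\lambda\in A$. There are bipartite systems $\cT_i$, $i\in A$, between the two sides, whose sum consists of $L_\lambda$ and all the quadruples having two points in one copy and one point in each copy of the other side.
\end{lemma}
\begin{proof}
Index a one-factorization of $A$ by $A\setminus\{0\}$. On the first side let $F_d$ be the $d$th one-factor taken on both copies, and let $E_j$ join the points with sum $j$ from the two copies. Define $F'_d$ and $E'_j$ in the same way on the second side, and take
$$\cT_i=E_i\times E'_{\lambda-i}+\sum_{d\neq0}\left(F_d\times E'_{\lambda-i+d}+E_{i+d}\times F'_d\right).$$
Each $\cT_i$ uses every row and every column once, and the sum over $i$ is as stated.
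\end{proof}

\begin{lemma}
\label{lem:lift}
Let $G_1,\dots,G_4$ be copies of an abelian group $A$ of even order $n\geq4$, and let $X=G_1\cup G_2$, $Y=G_3\cup G_4$.
\begin{enumerate}
\item For $\lambda,\lambda'\in A$, an odd set of order $n$ with core $\Lambda$ yields an odd set of order $2n$ whose core is $L_\lambda+L_{\lambda'}$ plus a copy of $\Lambda$ on each $G_i\cup G_j$, $i\leq2<j$.
\item If there exists a DS$(n;\mu)$, then there exists a DS$(2n;\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Place the $i$th system of the odd set on $G_1\cup G_3$ and on $G_2\cup G_4$, and add the system $\cT_i$ between these two sides, with parameter $\lambda$. Do the same for $G_1\cup G_4$ and $G_2\cup G_3$ with parameter $\lambda'$. By Lemma~\ref{lem:QLS} these $2n$ systems have the required properties.

(2) Choose distinct $\lambda,\lambda',\lambda''$ and apply (1) to each odd set. Take $\mu$ copies of each $\cT_i$ between $X$ and $Y$, with parameter $\lambda''$. Finally, place each of the $\mu(n-3)$ given bipartite systems on all four sets $G_i\cup G_j$, $i\leq2<j$, and add to it one of the remaining $n-3$ cubes, using each cube $\mu$ times. This gives $\mu(2n-3)$ bipartite systems, which complete the cores to $\mu\Omega$.
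\end{proof}

\section{LS$(3,4,2^m;1)$, for $m\geq4$}
\label{sec:power}

The purpose of this section is to prove the following theorem.

\begin{theorem}
\label{thm:power}
For every $m\geq4$ there exists a large set of SQS$(2^m)$.
\end{theorem}

We first construct a DS$(8;1)$. Lemma~\ref{lem:double} does not apply to it, since there is no large set of order 8. We use instead five systems SQS$(8)$ which miss being a large set by one octahedral trade, and then correct this error on 16 points.

Throughout the section $X$ and $Y$ are copies of $\Z_2^3$, whose elements are written as $0,1,\dots,7$ according to their binary representation. The \emph{direction} of a pair is the sum of its two elements, and $F_d$ is the one-factor formed by the pairs of direction $d$.

\subsection{A Doubling Set of Order 8}

Apply the DLS Construction with the SQS$(8)$ formed by the quadruples of sum zero, and with the translations $x\mapsto x+i$. The resulting system $\cB_i$ consists of the quadruples of sum $i$ from configurations $(3,1)$ and $(1,3)$, and of the quadruples $(e|e+i)$. The core is $2\sum_dF_d\times F_d$. We remove the repetitions by an operation which we call a \emph{switch}.

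Let $d\neq d'$ be directions and $\delta=d+d'$. Let $I\subset\Z_2^3$ be such that $I+\delta=I$ and $I+d$ is the complement of $I$. In each coset $Q$ of $\{0,d,d',\delta\}$ fix a transposition $\tau$ of two points with sum~$\delta$. For $i\in I$, the blocks of $\cB_i$ inside $(Q|Q+i)$ form the SQS$(8)$ $\cB(x\mapsto x+i)$ of the DLS Construction on two 4-sets. The switch replaces it by $\cB(x\mapsto\tau x+i)$, for all $Q$ and all $i\in I$. The two systems share their blocks $(e|e+i)$ with $e\in F_\delta$. Hence their other blocks form a trade, and only these are replaced.

Since $\{\tau x+i,\tau x+i+\delta\}=\{x+i,x+i+\delta\}$, the blocks from configurations $(3,1)$ and $(1,3)$ are merely redistributed between $\cB_i$ and $\cB_{i+\delta}$. So we still have an odd set. Moreover, $\tau$ interchanges the directions $d$ and $d'$, and $I$ is a transversal of both $F_d$ and $F_{d'}$. Therefore the switch adds to the core
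$$F_d\times F_{d'}+F_{d'}\times F_d-F_d\times F_d-F_{d'}\times F_{d'}.$$

We perform the following four switches.
$$
\begin{array}{c|cccc}
\{d,d'\}&\{1,2\}&\{1,4\}&\{3,7\}&\{5,6\}\\ \hline
I&\{0,3,5,6\}&\{1,2,4,7\}&\{1,3,5,7\}&\{4,5,6,7\}
\end{array}
$$
The switches applied to any one $\cB_i$ have disjoint pairs $\{d,d'\}$, which span different subspaces. Hence they remove disjoint sets of blocks and can be performed together. From now on $\cB_i$ denotes the system after the switches. Only the first switch affects $\cB_0$, which gives the following lemma.

\begin{lemma}
\label{lem:B0}
The system $\cB_0$ contains every quadruple of sum zero from configuration $(3,1)$ or $(1,3)$ whose three points on one side meet both $\{0,1,2,3\}$ and $\{4,5,6,7\}$.
\end{lemma}

The next table lists, for each $d$, the two values $d'$ for which $F_d\times F_{d'}$ is in the new core, followed by five permutations of the directions.
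$$
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&7\\ \hline
\text{core}&2,4&1,2&3,7&1,4&5,6&5,6&3,7\\ \hline
\pi_1(d)&1&3&2&5&4&7&6\\
\pi_2(d)&3&5&1&6&7&4&2\\
\pi_3(d)&6&7&4&3&2&1&5\\
\pi_4(d)&5&4&6&7&3&2&1\\
\pi_5(d)&7&6&5&2&1&3&4
\end{array}
$$
Every column contains each direction once. Thus the bipartite systems $\cD_j=\sum_dF_d\times F_{\pi_j(d)}$ and the core partition $\Omega$, and we have proved the following.

\begin{lemma}
\label{lem:DS8}
The systems $\cB_0,\dots,\cB_7,\cD_1,\dots,\cD_5$ form a DS$(8;1)$.
\end{lemma}

\subsection{A Large Set of Order 16}

Each row below is a Steiner triple system on $\{1,\dots,7\}$. Adding the point 0 to its triples, and including the complements of the seven quadruples obtained, gives an SQS$(8)$ $\cS_j$.
$$
\begin{array}{c|ccccccc}
\cS_1&123&145&167&\mathbf{247}&\mathbf{256}&346&357\\
\cS_2&125&137&146&236&247&\mathbf{345}&567\\
\cS_3&127&134&156&235&246&\mathbf{367}&457\\
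\cS_4&124&136&157&237&256&345&467\\
\cS_5&126&135&147&234&257&367&456
\end{array}
$$
The four triples printed in bold occur twice, the triples $245,267,347,356$ do not occur, and all other triples occur once. Hence $\sum_j\cS_j$ is the set of all quadruples, plus $O^+$, minus $O^-$, where
\begin{align*}
O^+&=\{0247,\ 1356,\ 0256,\ 1347,\ 0345,\ 1267,\ 0367,\ 1245\},\\
O^-&=\{0245,\ 1367,\ 0267,\ 1345,\ 0347,\ 1256,\ 0356,\ 1247\}.
\end{align*}
These two sets form the octahedral trade on the pairs $01,23,46,57$.

For $Q\in O^+$ let $j(Q)$ be $1,1,1,1,2,2,3,3$, in the order listed, so that $Q\in\cS_{j(Q)}$. The sum $\sigma$ of the points of $Q$ is 1 in the first four cases and 2 in the last four. In every case $Q+\sigma$ is the complement of $Q$. For $T\subseteq Q$ put
$$Q_T=(T\,|\,(Q\setminus T)+\sigma).$$
The quadruples $Q_T$ with $|T|$ even and those with $|T|$ odd form the octahedral trade on the pairs $(x|x+\sigma)$, $x\in Q$.

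\begin{lemma}
\label{lem:mix}
The blocks of $\cD_2$ and $\cD_3$ can be redistributed so that both remain bipartite systems and $Q_T\in\cD_{j(Q)}$ for all $Q\in O^+$ and $|T|=2$.
\end{lemma}
\begin{proof}
If $T\in F_d$, then $d\neq\sigma$ and $Q_T\in F_d\times F_{d+\sigma}$. Since $\pi_1(d)=d+1$ for $d\neq1$, the claim holds when $j(Q)=1$.

Interchange the blocks of $\cD_2$ and $\cD_3$ which lie inside the five sets
$$(0145|0356),\quad(2367|1247),\quad(0356|0145),\quad(1247|2367),\quad(1346|0257).$$
Inside the first two sets, both systems match the directions $\{1,4\}$ with $\{3,6\}$. Inside the next two, both match $\{3,6\}$ with $\{1,4\}$. Inside the last, both match $\{2,5,7\}$ with itself. So these are five trades with no block in common.

For $Q=0345$, the blocks $(03|67)$, $(45|12)$, $(04|17)$, $(35|26)$, $(05|16)$ remain in $\cD_2$, and $(34|27)$ moves from $\cD_3$ to $\cD_2$. For $Q=0367$, the blocks $(03|45)$, $(06|15)$, $(67|12)$, $(37|24)$, $(36|25)$ move from $\cD_2$ to $\cD_3$, and $(07|14)$ remains in $\cD_3$. Adding 2 to all points preserves $\cD_2$, $\cD_3$, and the list of five sets. This settles $Q=1267$ and $Q=1245$.
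\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
After the redistribution of Lemma~\ref{lem:mix}, let $\cD_j^*$ be the SQS$(16)$ consisting of $\cD_j$ and copies of $\cS_j$ on $X$ and on $Y$. The 13 systems $\cB_i$ and $\cD^*_j$ contain the two copies of $O^+$ twice, miss the two copies of $O^-$, and contain every other quadruple once.

Let $Q\in O^+$. The eight quadruples $Q_T$ with $|T|$ even lie in $\cD^*_{j(Q)}$, by Lemma~\ref{lem:mix} and because $Q,Q+\sigma\in\cS_{j(Q)}$. The eight with $|T|$ odd have sum zero. They lie in $\cB_0$ by Lemma~\ref{lem:B0}, since each member of $O^+$ has exactly two points in $\{0,1,2,3\}$. Interchange these two sets of blocks between $\cD^*_{j(Q)}$ and $\cB_0$.

The eight interchanges involve different blocks. Indeed, if $|T|\neq2$, then $Q_T$ contains a triple of $Q$ in $X$ or a triple of its complement in $Y$, and this triple determines $Q$. If $|T|=2$, then $Q_T$ has sum $\sigma$, and again determines $Q$. So all the interchanges can be made, and they do not alter the number of occurrences of any quadruple.

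Now $\cB_0$ contains $O^+$ on $X$ and on $Y$. Replace both copies by $O^-$. The result is a set of 13 systems SQS$(16)$ which contain every quadruple exactly once.

By Lemmas~\ref{lem:DS8} and~\ref{lem:lift} there is a DS$(2^m;1)$ for every $m\geq3$. The theorem follows from Lemma~\ref{lem:double} by induction.
\end{proof}

\section{LS$(3,4,2^mn;\mu)$ without Perpendicular Arrays}
\label{sec:main}

We now turn to general orders.

\begin{theorem}
\label{thm:main}
Let $n\geq4$ be admissible, and suppose that $\mu\geq2$, or $8\mid n$, or $n\geq192$. Then there exists a DS$(n;\mu)$. Consequently, if there exists an LS$(3,4,n;\mu)$, then there exists an LS$(3,4,2^mn;\mu)$ for each $m\geq0$.
\end{theorem}

Powers of two are treated at the end of the section. Until then $n=2^aq$, where $q=2h+1\geq5$ and $3\nmid q$.

\subsection{An Odd Set of Order $2q$}

Let the points of $X$, and of $Y$, be $u_x$ and $w_x$, $x\in\Z_q$. The complete graph is partitioned into the graphs
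$$C_d=\{u_xu_{x+d},\ w_xw_{x+d}:x\in\Z_q\}\quad(1\leq d\leq h),\qquad M_j=\{u_xw_y:x+y=j\}\quad(j\in\Z_q).$$
Apply the DLS Construction with the $2q$ bijections
$$(u_x\mapsto u_{x+i},\ w_x\mapsto w_{x-i})\quad\text{and}\quad(u_x\mapsto w_{x+i},\ w_x\mapsto u_{x-i+1}),\qquad i\in\Z_q.$$
They are the rows of a Latin square, and the core of the odd set is
\begin{equation}
\label{eq:core}
\Lambda=\sum_dC_d\times C_d+\sum_jM_j\times(M_j+M_{j+1}).
\end{equation}

Lemma~\ref{lem:konig} does not apply directly, because $C_d$ consists of odd cycles. However, $C_d+M_j$ is a disjoint union of prisms, whose rungs are the edges of $M_j$. Choose a quadrilateral face in each prism, and let $s$ be the sum of the rungs of these faces minus the sum of their other edges. Then $C_d+s$ consists of even cycles, and $M_j-s$ is a one-factor. Hence $C_d+M_j$ has a one-factorization. The Latin square is essentially that of Kotzig, Lindner, and Rosa~\cite{KLR75}. Its core and these prisms were used in~\cite{EtZh19} to find $2q-7$ disjoint bipartite systems in $\Omega-\Lambda$. A doubling set needs $2q-3$.

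\subsection{Multiplicity at Least Two}

We deal with the odd cycles in $Y$ by using several one-factorizations, and with those in $X$ by combining relabelled copies of the odd set.

\begin{lemma}
\label{lem:three}
Let $C=C_d$, $M=M_b$, and $B=M_{b+\delta}$, where $\delta\neq0,\pm d$. There are signed graphs $s,t$ and three one-factorizations of $C+M+B$ of the form
$$\{N_1,N_2,N_3,B\},\qquad\{N_1+t,N_2,N_3,B-t\},\qquad\{\tilde N_1,\tilde N_2,M,B-t\},$$
where $N_1+N_2=C+s$, $N_3=M-s$, and $\tilde N_1+\tilde N_2=C+t$.
\end{lemma}
\begin{proof}
In each coset $K$ of $\langle d\rangle$ choose a point $x(K)$ so that $x(K-\delta)+\delta-x(K)\neq\pm d$ for all~$K$. If $\delta\in\langle d\rangle$ this is automatic. Otherwise it can be done greedily, since at most four of the $|K|\geq5$ choices are excluded.

Define $s$ by the faces of $C+M$ through the edges $u_{x(K)}u_{x(K)+d}$. Let $N_1$ be the one-factor of $C+s$ containing the rungs at the points $u_{x(K)}$. On every cycle of $C$ it induces a matching which misses one vertex. Identify the two cycles of a prism of $C+B$ by means of $B$. The two missed vertices correspond to $x(K)$ and $x(K-\delta)+\delta$, so they are not adjacent. Either they coincide, or they bound an arc of odd length at least 3. In both cases the two matchings share an edge. Thus each prism of $C+B$ has a quadrilateral face whose two edges of $C$ lie in $N_1$. Define $t$ by these faces.
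\end{proof}

\begin{lemma}
\label{lem:oneside}
Let $R_j$ $(j\in\Z_q)$ and $S_d,S'_d$ $(1\leq d\leq h)$ form any one-factorization of $X$, and let
$$\Lambda^*=\sum_d(S_d+S'_d)\times C_d+\sum_jR_j\times(M_j+M_{j+1}).$$
Then $\Omega-\Lambda^*$ is a sum of $2q-3$ bipartite systems.
\end{lemma}
\begin{proof}
{\bf Case 1:} $q\geq7$. Order the differences as $d_1,\dots,d_h$ with $d_h=3$, and rename $S_{d_k},S'_{d_k}$ as $S_k,S'_k$. Put $B_k=M_{2k+3}$ for $0\leq k<h$, and $B_h=M_1$. For $1\leq k\leq h$ apply Lemma~\ref{lem:three} to $C_{d_k}$, $M_{2k}$, $B_k$. This is possible, since $\delta=3$ for $k<h$ and $\delta=2$ for $k=h$. Denote the results by $N_i^k$, $\tilde N_i^k$, $s_k$, $t_k$. We take the $N_i^k$ and $B_0,\dots,B_h$ as columns. Then
$$\Lambda^*+\Delta,\qquad\text{where}\quad\Delta=\sum_k(S_k+S'_k-R_{2k-1}-R_{2k})\times s_k,$$
arises from $\Lambda^*$ by writing $N_1^k+N_2^k$ for $C_{d_k}$ and $N_3^k$ for $M_{2k}$. It consists of two cells in each row and each column.

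The following table defines four bijections from the rows to the columns. Here $k^+=k+1$ for $k<h$ and $h^+=1$. The symbols $B_{h+1}$, $N_2^0$, $N_2^{h+1}$ stand for $B_0$, and $N_1^{h+1}$ stands for $N_2^1$.
$$
\begin{array}{c|cccc}
&\text{I}&\text{II}&\text{III}&\text{IV}\\ \hline
R_{2k-1}&N_1^k&N_2^k&B_k&N_3^{k^+}\\
R_{2k}&N_2^k&N_1^k&N_3^{k^+}&B_k\\
S_k&N_3^k&B_{k+1}&N_2^{k-1}&N_1^{k+1}\\
S'_k&B_{k^+}&N_3^k&N_1^{k^+}&N_2^{k+1}\\
R_0&B_0&B_1&N_2^h&N_1^1
\end{array}
$$
Since $h\geq3$, these cells are distinct and lie outside $\Lambda^*+\Delta$. By Lemma~\ref{lem:konig}, $\Omega-\Lambda^*-\Delta$ is the sum of the bipartite systems I--IV and $2q-7$ others.

For every $1\leq k\leq h$ replace $N_1^k,N_2^k,N_3^k,B_k$ by $\tilde N_1^k,\tilde N_2^k,M_{2k},B_k-t_k$ in I and II, and by $N_1^k+t_k,N_2^k,N_3^k,B_k-t_k$ in III and IV. By Lemma~\ref{lem:three} these remain bipartite systems. The sum of a row of the table changes by $-s_k$ for $R_{2k-1}$ and $R_{2k}$, by $s_k$ for $S_k$ and $S'_k$, and by zero for $R_0$. The total change is $\Delta$, as required.

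{\bf Case 2:} $q=5$. Write $x$ for $u_x$ and $x'$ for $w_x$, and consider the one-factors
\begin{align*}
G_0&=\{14,23,1'4',2'3',00'\},&H_1&=\{02,0'2',13',31',44'\},\\
G_1&=\{34,0'2',01',14',23'\},&H_2&=\{12,1'2',04',40',33'\},\\
G_2&=\{02,3'4',10',31',42'\},&K_c&=\{x(x+c)':x\in\Z_5\}.
\end{align*}
Negation and translation act on the indices, and we put $G_{-k}=-G_k$. The following facts are verified by inspection.
\begin{itemize}
\item The factors $G_k+k$ $(k\in\Z_5)$, $\pm H_1$, $\pm H_2$ form a one-factorization of $Y$. So do the translates of $G_0$ together with $K_1,\dots,K_4$.
\item The factors $G_k$ $(k\in\Z_5)$ and $G_0\pm2$ partition the complement of $M_2+M_3$.
\item The translates of $H_d$ together with $K_d$ and $K_{-d}$ partition the complement of $C_d$.
\end{itemize}
By the first fact the following, for $i\in\Z_5$ and $\epsilon=\pm1$, are seven bipartite systems:
\begin{gather*}
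\sum_{k\in\Z_5}R_{2+2(i+k)}\times(G_k+k+i)+\sum_{d=1}^2\big(S_d\times(H_d+i)+S'_d\times(-H_d+i)\big),\\
\sum_{k\in\Z_5}R_{2+2k}\times(G_0+k+2\epsilon)+\sum_{d=1}^2\big(S_d\times K_{\epsilon d}+S'_d\times K_{-\epsilon d}\big).
\end{gather*}
Translation by $k$ maps $M_j$ to $M_{j+2k}$, so by the other two facts their sum is $\Omega-\Lambda^*$.
\end{proof}

\begin{lemma}
\label{lem:mu2}
There exists a DS$(2q;\mu)$ for every $\mu\geq2$.
\end{lemma}
\begin{proof}
It suffices to treat $\mu=2$ and $\mu=3$. Let $z=\lfloor q/5\rfloor$ and $Z=\{0,\dots,z-1\}$. For $1\leq d\leq h$ we have $\gcd(d,q)\leq z$, so every coset of $\langle d\rangle$ meets $Z$. In each coset take the largest $x\in Z$, and let $y=x+d$. Then $z\leq y\leq z-1+h<q-z$. Put
$$s(x,y)=u_xw_y+u_yw_x-u_xu_y-w_xw_y.$$
For every chosen pair, add $s(x,y)$ to $C_d$ and subtract it from $M_{x+y}$, on the side $X$. This merges the odd cycles of $C_d$ in pairs, so $C_d$ becomes a sum $S_d+S'_d$ of two one-factors. Distinct pairs $\{x,y\}$ with the same sum are disjoint, so $M_j$ becomes a one-factor $R_j$. We obtain a one-factorization of $X$, for which $\Lambda^*-\Lambda$ is an integer combination of terms $s(x,y)\times G$.

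Let $\rho$ be the permutation of $X$ whose nontrivial cycles are $(u_x\ w_x)$, $x\in Z$, if $\mu=2$, and $(u_x\ w_x\ u_{q-1-x})$, $x\in Z$, if $\mu=3$. It fixes $u_y$ and $w_y$ for all the chosen $y$. Formally $s(x,y)=(u_x-w_x)(w_y-u_y)$, and hence $\sum_{i=0}^{\mu-1}\rho^is(x,y)=0$. It follows that
$$\mu\Omega-\sum_{i=0}^{\mu-1}\rho^i\Lambda=\sum_{i=0}^{\mu-1}\rho^i(\Omega-\Lambda^*).$$
Each $\rho^i\Lambda$ is the core of an odd set, and by Lemma~\ref{lem:oneside} the right side is a sum of $\mu(2q-3)$ bipartite systems.
\end{proof}

\subsection{Multiplicity One}

With a single odd set, the odd cycles on the two sides have to be handled together.

\begin{lemma}
\label{lem:mu1}
If $n=2^aq$, where $a\geq3$ or $n\geq192$, then there exists a DS$(n;1)$.
\end{lemma}
\begin{proof}
{\bf The odd set.} Start with the odd set with core (\ref{eq:core}), identifying $u_x,w_x$ with $(x,0),(x,1)\in\Z_q\times\Z_2$. Apply Lemma~\ref{lem:lift}(1) $a-1$ times, with groups of the form $\Z_q\times\Z_2^i$, with $\lambda=0$, and with $\lambda'$ of order two. At each step every old graph is replaced by the union of its two copies, and keeps its name. The new one-factors are the $E_j$ in the proof of Lemma~\ref{lem:QLS}, and $L_0+L_{\lambda'}$ consists of disjoint $2\times2$ squares of their cells. Each one-factor matches the copies of $\Z_q$ by maps $x\mapsto c-x$. Hence its union with any $C_d$ consists of prisms and has a one-factorization.

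For $1\leq d\leq h$ and $1\leq i\leq h+1$ put
$$A_d=M_d,\quad Q_i=M_{h+i}\quad\text{on }X,\qquad A'_d=M_{h+1+d},\quad Q'_i=M_i\quad\text{on }Y.$$
Name the new one-factors $Q_i$ and $Q'_i$, $h+1<i\leq n-1-3h$, so that each $2\times2$ square has the same two consecutive indices on both sides. The core $\Lambda$ consists of the sets
$$\Lambda_d=C_d\times C_d+A_d\times(Q'_d+Q'_{d+1})+(Q_d+Q_{d+1})\times A'_d,$$
the cells $Q_1\times Q'_{h+1}$ and $Q_{h+1}\times Q'_1$, and some cells $Q_i\times Q'_j$ with $|i-j|\leq1$. As rows we take the $Q_i$ and three one-factors of each $W_d=C_d+A_d$. As columns we take the $Q'_i$ and three one-factors of each $W'_d=C_d+A'_d$.

{\bf Seven pieces for each $d$.} Fix $d$, omit it from the notation, and let
$$K=Q_d+Q_{d+1},\qquad V=Q_{d+2},\qquad P=Q_{d+4}+Q_{d+5}+Q_{d+6},\qquad U=Q_{d+7}.$$
Define $K',V',P',U'$ similarly. If $a=1$, these indices are taken modulo $h+1$. Let
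\begin{align*}
\Gamma_d={}&(C+U)\times(A'+K')+(A+K)\times(C+U')\\
&+(C+V+A)\times(U'+P')+(U+P)\times(C+V'+A')-A\times U'-U\times A'+A\times A'.
\end{align*}
The graphs in the first line have one-factorizations with three factors. Latin squares of order 3 split this line into three \emph{pieces}, each of which uses every one of these factors once. In the same way split the two large products of the second line into four pieces, taking $A$ and $A'$ among the factors, so that $A\times U'$ and $U\times A'$ fall in the same piece. In that piece replace these two terms by $A\times A'$.

Thus $\Gamma_d$ is a sum of seven pieces. Each piece is a sum of at most eight products of one-factors. Its left factors partition the union of $W_d$ and some of $Q_d,\dots,Q_{d+7}$, and the same holds on the right. We say that the piece \emph{occupies} the corresponding rows and columns. Expanding gives
\begin{align*}
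\Gamma_d+\Lambda_d={}&W\times W'+W\times(K'+U'+P')+(K+U+P)\times W'\\
&+U\times K'+K\times U'+V\times(U'+P')+(U+P)\times V',
\end{align*}
which is a sum of cells. The twelve cells $Q_i\times Q'_j$ in the second line have the differences $j-i=\pm2,\dots,\pm7$, each once. If $a=1$, then $h\geq48$, and these differences are distinct modulo $h+1$ and different from $\pm1$. If $a\geq2$, then $Q_1\times Q'_{h+1}$ or $Q_{h+1}\times Q'_1$ could occur among these cells only for $h=7$, which is excluded as $3\nmid q$. Therefore $\Lambda+\sum_d\Gamma_d$ is a sum of distinct cells. Call them \emph{used}.

{\bf Completion.} We partition $\{1,\dots,h\}$ into $b$ classes, so that the intervals $[d,d+7]$ within a class are disjoint. If $a\geq2$, take the residue classes modulo 8, so that $b=\min\{h,8\}$. If $a=1$, cut $\Z_{h+1}$ into arcs of length 8, 9, or 10, and classify $d$ by its position in its arc, so that $b\leq10$. For each class and each $1\leq i\leq7$, add up the $i$th pieces of its members. This gives $7b$ partial systems. Each leaves the same number $f$ of rows as of columns unoccupied, where
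$$
\begin{array}{ll}
f\geq(4h+1)-(h+1)\geq144&\text{if }a=1\ (h\geq48),\\
f\geq(8h+3)-(h+7)\geq164&\text{if }a=2\ (h\geq24),\\
f\geq(16h+7)-(h+7)=15h&\text{if }a\geq3\ (h\geq2).
\end{array}
$$
In all cases $f\geq2(7b+1)$.

Complete the partial systems one at a time. At any stage, the number of used cells in a row or a column is two more than the number of systems occupying it. If the current system does not occupy it, this number is at most $7b+1\leq f/2$. By Hall's theorem there is a perfect matching of unused cells between the $f$ unoccupied rows and the $f$ unoccupied columns. Add these cells to the system, which becomes a bipartite system, and declare them used. At the end each row and each column has $n-3-7b$ unused cells, and Lemma~\ref{lem:konig} supplies the remaining bipartite systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is not a power of two, a DS$(n;\mu)$ is given by Lemmas~\ref{lem:mu2} and~\ref{lem:lift} for $\mu\geq2$, and by Lemma~\ref{lem:mu1} for $\mu=1$. If $n\geq8$ is a power of two, it is given by Lemmas~\ref{lem:DS8} and~\ref{lem:lift}. For $n=4$ it suffices to treat $\mu\in\{2,3\}$. The translations of $\Z_2^2$ give an odd set with core $2\sum_{d\neq0}F_d\times F_d$. Relabel $X$ by $\mu$ distinct powers of a linear map of order 3. The $\mu$ cores together contain each cell at most twice, so Lemma~\ref{lem:konig} applies to the rest of $\mu\Omega$.

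By Lemma~\ref{lem:lift} we now have a DS$(2^mn;\mu)$ for all $m\geq0$, and the second assertion follows from Lemma~\ref{lem:double}.
\end{proof}

Etzion and Zhou~\cite{EtZh20} constructed an LS$(3,4,10;\mu)$ for every $\mu\geq2$, and an LS$(3,4,14;720)$. Theorem~\ref{thm:main} turns these into infinite families.

\begin{corollary}
For all $m\geq1$ and $g\geq2$ there exist an LS$(3,4,5\cdot2^m;g)$ and an LH$(5\cdot2^m,g,4,3)$. For all $m\geq1$ there exists an LS$(3,4,7\cdot2^m;720)$.
\end{corollary}

\section{LS$(3,4,(3^k+1)n;\mu)$, for $k\geq1$}
\label{sec:ternary}

The last construction produces orders with odd prime factors.

\begin{theorem}
\label{thm:ternary}
Let $4\mid n$ and $n\geq20$. If there exist an LS$(3,4,n;\mu)$ and a DS$(n;\mu)$, then there exists an LS$(3,4,(3^k+1)n;\mu)$ for each $k\geq1$.
\end{theorem}

\subsection{Quadruples in the Affine Space}

Let $V=\Z_3^k$. For $t\in V$ let $\Phi_t$ consist of $\{t,\infty\}$ and the pairs $\{t+v,t-v\}$, $v\neq0$. The $\Phi_t$ form a one-factorization of $V\cup\{\infty\}$. A quadruple of $V\cup\{\infty\}$ is of one of five kinds:
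\begin{center}
(A) a line and $\infty$;\quad(B) a parallelogram;\quad(C) a triangle and $\infty$;\\
(D) a line and a further point of $V$;\quad(E) four affinely independent points.
\end{center}
It is a union of two pairs of $\Phi_t$ for three values of $t$ in case (A), for one value in case (B), and for no value otherwise.

In each plane $\Pi$, number the three ways to split its four directions into two pairs by $j=1,2,3$. A parallelogram has \emph{type} $j$ if the $j$th splitting matches the directions of its sides. A triangle lies in exactly one parallelogram of each type. Hence the quadruples of kind (A) and the parallelograms of type $j$ form an SQS$(3^k+1)$, which we denote by $\Sigma_j$.

For given $\Pi$ and $j$, fix vectors $a,b$ whose directions are matched, and let $c=a+b$ and $d=a-b$. For $t\in\Pi$ denote the five pairs of $\Phi_t$ in $\Pi\cup\{\infty\}$ by $o,a,b,c,d$. Their points are described by bits $z,p,q,r,s$. The point of $o$ is $t$ if $z=0$ and $\infty$ if $z=1$, and the other points are $t+(-1)^pa$, $t+(-1)^qb$, $t+(-1)^rc$, $t+(-1)^sd$. Let $\cH(\Pi,t,j)$ be the set of the 40 quadruples which meet four of these pairs and satisfy, modulo 2, the corresponding condition below.
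\begin{equation}
\label{eq:signs}
\begin{array}{c|c|c|c|c}
oabc&oabd&oacd&obcd&abcd\\ \hline
z=p+q&z=p+q+1&z=r+s&z=r+s+1&p+q=r+s
\end{array}
\end{equation}

\begin{lemma}
\label{lem:count}
For fixed $\Pi$ and $j$, the nine sets $\cH(\Pi,t,j)$ together contain each quadruple of kind (C) or (D) in $\Pi\cup\{\infty\}$ twice, each parallelogram of type $j$ in $\Pi$ four times, and nothing else.
\end{lemma}
\begin{proof}
The first four columns of (\ref{eq:signs}) describe the quadruples
$$\{\infty,t+u,t+v,t+u-v\},\quad\{t,t+u,t+v,t+u+v\},\quad\{t,t+u,t+v,t-u-v\},$$
where $u$ and $v$ have matched directions. In the first form, $t+v$ is the unique vertex of the triangle at which the sides have matched directions. For a given triangle, each of the two orderings of the other vertices determines $t,u,v$, so the triangle occurs twice. The second form gives each parallelogram of type $j$ once for every vertex. The third form is a line together with the point $t$. It gives each quadruple of kind (D) once, since exactly two of the three directions from the point to the line are matched.

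Finally, let $\ell\cup\{y\}$ be of kind (D), where $\ell$ has direction $e$. Its points lie in four different directions from $t$ exactly when $t=y\pm e$. The set $\ell-t$ is the same for both choices, whereas $y-t$ changes sign. So exactly one choice satisfies $p+q=r+s$. These 72 quadruples account for all the $9\cdot8$ quadruples from the last column.
\end{proof}

\begin{lemma}
\label{lem:H54}
There are four designs H$(5,4,4,3)$ on $(\Pi\cup\{\infty\})\times\Z_2$, with groups lying over $o,a,b,c,d$, whose blocks partition the quadruples lying over the members of $\cH(\Pi,t,j)$.
\end{lemma}
\begin{proof}
Denote the second coordinates in the five groups by $Z,P,Q,R,S$. For $\xi,\eta\in\Z_2$ define a function on each three groups:
\begin{align*}
f_{oab}&=z+p+q,&f_{ocd}&=z+r+s,\\
f_{abc}&=P+Q+r+\xi+(\eta+1)(p+q),&f_{abd}&=P+Q+s+\xi+\eta(p+q),\\
f_{acd}&=R+S+p+\xi+\eta+(\eta+1)(r+s),&f_{bcd}&=R+S+q+\xi+\eta+\eta(r+s),\\
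f_{oac}&=Z+P+R+\eta,&f_{obd}&=Z+Q+S+q+s+\eta,\\
f_{obc}&=Z+Q+R+r+\xi+\eta+(\eta+1)z,&f_{oad}&=Z+P+S+p+\xi+(\eta+1)z.
\end{align*}
The blocks of the design $(\xi,\eta)$ on each four groups are the solutions of the following equations.
$$
\begin{array}{c|cccc}
oabc&f_{oab}=0&f_{abc}=0&f_{oac}=0&f_{obc}=0\\
oabd&f_{oab}=1&f_{abd}=0&f_{obd}=1&f_{oad}=0\\
oacd&f_{ocd}=0&f_{acd}=0&f_{oac}=1&f_{oad}=1\\
obcd&f_{ocd}=1&f_{bcd}=0&f_{obd}=0&f_{obc}=1\\
abcd&f_{abc}=1&f_{abd}=1&f_{bcd}=1&f_{acd}=1
\end{array}
$$
In each row the fourth equation follows from the first three. The first equation (in the last row, the sum of the first two) is the condition in (\ref{eq:signs}). When this condition holds, the second and third equations prescribe two independent sums of second coordinates, and the prescribed pair of values runs through $\Z_2^2$ as $(\xi,\eta)$ does. This proves the partition property, and shows that each row has 32 solutions.

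In each row any three points of a solution determine the fourth: its lower-case bit is given by (\ref{eq:signs}) or by the second equation, and then its second coordinate by the second or third equation. Each three groups appear in two rows, in which their function takes opposite values. Hence the 64 triples covered on these groups are distinct, and so they are all the triples.
\end{proof}

\subsection{The $((3^k+1)n)$-Construction}

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
We describe the case $\mu=1$. For general $\mu$ the construction is repeated $\mu$ times, each time with another odd set and another $n-3$ of the bipartite systems and of the systems SQS$(n)$.

Let $A=\Z_2\times\Z_{n/2}$, and replace each $x\in V\cup\{\infty\}$ by the group $\{x\}\times A$. For each two groups fix which one plays the role of $X$. Since $n/4\geq5$, we can write $n/4=\nu_1+\nu_2+\nu_3$ with $0<8\nu_j<n$. We construct systems of two types.

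\medskip\noindent
{\bf Type I:} There is one system for each $(t,i)\in V\times A$. It has four sets of blocks.
\begin{enumerate}
\item Over each pair of $\Phi_t$ take the $i$th system of the odd set.

\item Over each quadruple of kind (E) with sum $t$ take the cube $L_i$.

\item For each plane $\Pi\ni t$, form the list of $n$ designs consisting of $\nu_j$ copies of each of the four designs of Lemma~\ref{lem:H54} for $(\Pi,t,j)$, $j=1,2,3$. Take the $i$th design of this list. Give each of its blocks a label $\sigma\in\Z_{n/2}$, and replace the block by all the quadruples over it whose coordinates in $\Z_{n/2}$ have sum $\sigma$.

The labels are chosen as follows. By Lemma~\ref{lem:count}, as $(t,i)$ varies, a given block occurs $n/2$ times if it lies over a quadruple of kind (C) or (D), and $4\nu_j$ times if it lies over a parallelogram of type $j$. Label its occurrences $0,1,2,\dots$ in turn. Then all the quadruples over the kinds (C) and (D) are used once, and over a parallelogram of type $j$ exactly $n-8\nu_j$ whole cubes remain unused.

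\item Between each two pairs of $\Phi_t$ take the system $\cT_i$ of Lemma~\ref{lem:QLS}. Over a parallelogram let $L_\lambda$ be one of the unused cubes. Over a quadruple of kind (A) use three different cubes for the three values of $t$.
\end{enumerate}
The first and fourth sets cover once each triple which lies over at most two pairs of $\Phi_t$. Consider a triple over points $x,y,z$ from three different pairs. If $x,y,z\in\Pi\cup\{\infty\}$ for a plane $\Pi\ni t$, then $\Pi$ is unique and the third set covers the triple once. Otherwise $x,y,z,t$ are affinely independent. This is exactly the case in which $\{x,y,z,t-x-y-z\}$ is of kind (E), and then the second set covers the triple once. So each system of Type I is an SQS.

\medskip\noindent
{\bf Type II:} There are $n-3$ systems. The $i$th contains the $i$th SQS$(n)$ of the large set on every group, and the $i$th bipartite system between every two groups. Since $\sum_j(n-8\nu_j-1)=n-3$, we can assign the value $j$ to $n-8\nu_j-1$ of these systems. A system with value $j$ receives one cube over each block of $\Sigma_j$, and thereby becomes an SQS. Type I leaves $n-3$ cubes over each quadruple of kind (A), and $n-8\nu_j-1$ cubes over each parallelogram of type $j$. So the remaining cubes can be distributed with each used once.

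\medskip
A quadruple meeting at most two groups occurs once, by the properties of the large set and the doubling set. A quadruple with two points over $x$ and one point over each of $y$ and $z$ occurs once by Lemma~\ref{lem:QLS}, for the unique $t$ with $\{y,z\}\in\Phi_t$. The quadruples meeting four groups were accounted for during the construction.
\end{proof}

Start from Theorem~\ref{thm:power} and apply Theorem~\ref{thm:ternary} repeatedly. All the orders which arise are divisible by 8, so Theorem~\ref{thm:main} provides the doubling sets.

\begin{corollary}
There exists a large set of SQS$(v)$ whenever $v=2^m(3^{k_1}+1)\cdots(3^{k_r}+1)$ with $m\geq5$. In particular there exists one for $v=2^m5^a7^b$ whenever $m\geq5+a+2b$, for example for $v=320$ and $v=896$.
\end{corollary}

\section{Conclusion and Problems for Future Research}
\label{sec:concl}

We have shown that for $m\geq2$ a large set of SQS$(2^m)$ exists if and only if $m\neq3$, and that doubling a large set with multiplicity requires no perpendicular array. Several questions remain.

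\begin{enumerate}
\item Theorem~\ref{thm:main} covers all the pairs $(n,\mu)$ except those with $\mu=1$, $n<192$, and $8\nmid n$. Among these, doubling fails for $n=4$, and there is no large set to double for $n=10$. We have not settled the other cases.
\item Is there a large set of order 14 or 20? The first of these is the only order which could give a nontrivial example smaller than the one in Section~\ref{sec:power}.
\item The least multiplicity for the order $5\cdot2^m$ is two for $m=1$ and one for $m\geq6$. For the orders 20, 40, 80, and 160 it is one or two, and we do not know which.
\end{enumerate}

\end{document}
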